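\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\diff}{{\rm d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PBW}{PBW}

\numberwithin{equation}{section}

\begin{document}

\title[Poisson hypersurfaces and PBW]{Poisson hypersurfaces and the classical Poincar\'e-Birkhoff-Witt theorem}
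\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cB$ be an integral domain which is the quotient of a smooth Poisson algebra $\cA$, over any commutative ring,
by a principal Poisson ideal. Lambre, Ospel and Vanhaecke proved that the Poisson enveloping algebra $U(\cB)$
satisfies the Poincar\'e-Birkhoff-Witt theorem (PBW theorem), that is, $\Gr(U(\cB))\simeq\Sym_\cB(\Omega(\cB))$.
Their proof rests on Rinehart's PBW theorem for Lie-Rinehart algebras and on a construction of $U(\cB)$ out of
$U(\cA)$. We give a short proof which needs neither. We write down an explicit Poisson module and compute its graded
module with the classical PBW theorem for Lie algebras over a field, the fraction field of $\cB$. We also show by an
example in characteristic two that the theorem does not extend to all Poisson algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}

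\tableofcontents

\section{Introduction}

A Poisson algebra $\cA$ over a commutative ring $R$ is a commutative $R$-algebra with a Lie bracket which is a
derivation in each argument. Its representations are the modules over an associative algebra $U(\cA)$, the Poisson
enveloping algebra. This algebra is filtered, and its graded algebra is a quotient of the symmetric algebra of the
module $\Omega(\cA)$ of K\"ahler differentials, through the so-called PBW map
\begin{equation*}
  \PBW_\cA:\Sym_\cA(\Omega(\cA))\to\Gr(U(\cA))\;.
\end{equation*}
One says that $\cA$ satisfies the PBW theorem when this map is an isomorphism.

This is the case when $\cA$ is \emph{smooth}, which means here, as in \cite{LOV}, that $\Omega(\cA)$ is a projective
$\cA$-module. Indeed, $(\cA,\Omega(\cA))$ is a Lie-Rinehart algebra \cite{huebsch}, to which Rinehart's theorem
\cite[Theorem 3.1]{rinehart} applies. Lambre, Ospel and Vanhaecke went beyond the smooth case with the following
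result \cite[Theorems 1.1 and 3.7]{LOV}.

\begin{thm}\label{thm:main}
  Let $\cA$ be a smooth Poisson algebra over a commutative ring $R$ and let $I=(f)$ be a principal ideal of $\cA$
  which is a Poisson ideal. If $\cB:=\cA/I$ is an integral domain, then $\PBW_\cB$ is an isomorphism.
\end{thm}

A typical example is given by $\cA=\bbC[X_1,X_2,X_3]$ and $f=X_1^2-X_2^3$, with
\begin{equation*}
  \pb{X_1,X_2}=0\;,\qquad\pb{X_2,X_3}=2X_1\;,\qquad\pb{X_3,X_1}=-3X_2^2\;.
\end{equation*}
Here $2X_2\diff X_1-3X_1\diff X_2$ is a non-zero element of $\Omega(\cB)$ which is killed by $X_1$. So the injectivity
of $\PBW_\cB$ does not follow by localizing $\cB$ at its smooth points.

The proof in \cite{LOV} starts from Rinehart's theorem for $\cA$ and from the description of $U(\cA)$ by a smash
product. It then defines a product on $\cB\otimes_\cA U(\cA)$, identifies $U(\cB)$ with a quotient of this algebra, and
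compares the resulting exact sequence with the conormal sequence by a diagram chase.

We prove Theorem \ref{thm:main} without any of these ingredients. The only theorem we import is the classical PBW
theorem for Lie algebras over a field. The reason why it suffices is the following. If $K$ is the fraction field of
$\cB$, then $K\otimes_\cA\Omega(\cA)$ is the quotient of the $K$-Lie algebra $\fg=K\otimes_R\cA$ by the span $\fh$ of
the Leibniz relations, and \emph{$\fh$ is a Lie subalgebra of $\fg$}. The classical theorem therefore gives a basis of
$U_{Lie}(\fg)/\fh U_{Lie}(\fg)$. This space contains a natural Poisson $\cA$-module $W$, and the cokernel of the
action of $\diff f$ on $W$ is a Poisson $\cB$-module which is large enough to show that $\PBW_\cB$ is injective. The
singular points of $\cB$ never have to be examined.

Several ideas are borrowed. To prove a PBW theorem by exhibiting a large module is the classical strategy, which is
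also Rinehart's. The module $W$ is modelled on Huebschmann's presentation of the enveloping algebra as a quotient by
a right ideal \cite[Section 1]{huebsch}. The observation used at the very end, that $\diff f$ raises degrees by
exactly one because it is not a zero divisor, comes from Steps 4--6 in the proof of \cite[Theorem 3.7]{LOV}.

PBW theorems with no smoothness hypothesis have been stated since \cite{LOV} appeared, by Lamkin \cite{lamkin} for
Poisson superalgebras and by Bavula \cite{bavula} for all Poisson algebras over an arbitrary field. We use neither.
In fact, Theorem \ref{thm:main} cannot be obtained from a statement about all Poisson algebras: Example
\ref{exa:counter} is a Poisson algebra over $\bbF_2$ whose PBW map is not injective. Thus the statement in
\cite{bavula} is not correct in that generality. We make no claim about the general case in characteristic zero.

In Section \ref{sec:env} we fix the definitions and construct $W$. In Section \ref{sec:PBW} we compare $W$ with the
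enveloping algebra of a Lie algebra over a field and deduce Theorem \ref{thm:main}. The last subsection, which is not
needed for the proof, contains two by-products and the counterexample.

\smallskip

Algebras are associative and unitary. Unless another ring is indicated, algebras, derivations and tensor products are
taken over $R$. The enveloping algebra of a Lie algebra $\fg$ is written $U_{Lie}(\fg)$ and carries its usual
filtration. Lower indices refer to filtrations, whose term of index $-1$ is zero, and upper indices to gradings.

\section{Poisson enveloping algebras and their modules}\label{sec:env}

In this section $\cA$ is an arbitrary Poisson algebra.

\subsection{The enveloping algebra of a Poisson algebra}

\begin{defn}\label{def:module}
  A \emph{Poisson module} over $\cA$ is an $\cA$-module $E$ together with an $R$-linear map $\cA\to\End_R(E)$,
  $a\mapsto\p_a$, such that for all $a,c\in\cA$,
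  \begin{enumerate}
    \item[(1)] $[\p_a,\p_c]=\p_{\pb{a,c}}$,
    \item[(2)] $[\p_a,c]=\pb{a,c}$,
    \item[(3)] $\p_{ac}=a\p_c+c\p_a$.
  \end{enumerate}
  Here an element of $\cA$ also stands for the operator by which it acts on $E$.
\end{defn}

The \emph{Poisson enveloping algebra} $U(\cA)$ is the algebra generated by the algebra $\cA$ and by symbols
$\beta(a)$, depending $R$-linearly on $a\in\cA$, subject to (1)--(3) with $\beta(a)$ in place of $\p_a$. Thus Poisson
modules are the same as left $U(\cA)$-modules. The algebra $U(\cA)$ is filtered by the left $\cA$-submodules
$U_n(\cA)$ spanned by the products of at most $n$ elements $\beta(a)$.

\subsection{A Poisson module associated with a Poisson ideal}\label{par:W}

Let $I$ be any Poisson ideal of $\cA$ and let $\cB:=\cA/I$. Then $\cA$ acts on $\cB$ by the product and by the
bracket. We write $x_a$ for the image of $a\in\cA$ in the enveloping algebra $U_{Lie}(\cA)$ of the Lie algebra
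$(\cA,\pb{\cdot\,,\cdot})$. On
\begin{equation*}
  M:=\cB\otimes U_{Lie}(\cA)
\end{equation*}
we let $a\in\cA$ act in the following two ways:
\begin{equation*}
  a(b\otimes u):=ab\otimes u\;,\qquad \p_a(b\otimes u):=\pb{a,b}\otimes u+b\otimes x_au\;.
\end{equation*}
Condition (1) holds because $M$ is a tensor product of Lie modules, and (2) holds because $\pb{a,\cdot}$ is a
derivation. The failure of (3) is measured by the operators
\begin{equation*}
  r(a,c):=\p_{ac}-a\p_c-c\p_a\;.
\end{equation*}
Since $\pb{ac,b}=a\pb{c,b}+c\pb{a,b}$, they are given by
\begin{equation}\label{eq:r}
  r(a,c)(b\otimes u)=b\otimes x_{ac}u-ab\otimes x_cu-cb\otimes x_au\;,
\end{equation}
so they are $\cB$-linear. Also, (1) and (2) give, for all $g\in\cA$,
\begin{equation}\label{eq:comm}
  [\p_g,r(a,c)]=r(\pb{g,a},c)+r(a,\pb{g,c})\;.
\end{equation}
Hence $N:=\sum_{a,c\in\cA}r(a,c)M$ is stable under both actions, and (3) holds on the quotient
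\begin{equation*}
  W:=M/N\;.
\end{equation*}
So $W$ is a Poisson $\cA$-module, with $IW=0$. It is generated by the class $e$ of $1\otimes1$, because
\begin{equation}\label{eq:gen}
  b\,\p_{a_1}\cdots\p_{a_n}(1\otimes1)=b\otimes x_{a_1}\cdots x_{a_n}\;.
\end{equation}

\section{The Poincar\'e-Birkhoff-Witt theorem}\label{sec:PBW}

\subsection{The PBW map}

Let $\cA$ be a Poisson algebra. By (1) and (2), the algebra $\Gr(U(\cA))$ is commutative, and by (3), $\beta$ induces
a derivation of $\cA$ with values in $\Gr^1(U(\cA))$. This defines the \emph{PBW map}, the surjective morphism of
graded $\cA$-algebras
\begin{equation*}
  \PBW_\cA:\Sym_\cA(\Omega(\cA))\to\Gr(U(\cA))\;,\qquad \diff a\mapsto[\beta(a)]\;.
\end{equation*}

Let $E$ be a Poisson $\cA$-module with a generator $e$, filtered by $E_n:=U_n(\cA)e$. Following $\PBW_\cA$ by the
action on $e$, we get a graded surjection
\begin{equation}\label{eq:sigma}
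  \sigma_E:\Sym_\cA(\Omega(\cA))\to\Gr(E)\;,\qquad
  a\,\diff a_1\cdots\diff a_n\mapsto[a\,\p_{a_1}\cdots\p_{a_n}e]\;.
\end{equation}
It vanishes on the kernel of $\PBW_\cA$, and it transforms multiplication by $\diff a$ into the operator induced by
$\p_a$.

For the module $W$ of Section \ref{par:W} we have $IW=0$, so $\sigma_W$ induces a graded surjection
\begin{equation*}
  \sigma:S\to\Gr(W)\;,\qquad\hbox{where}\quad S:=\cB\otimes_\cA\Sym_\cA(\Omega(\cA))\;.
\end{equation*}

\subsection{The PBW theorem over a field}

We use the classical PBW theorem in the following form \cite[Ch.\ V, \S2]{jacobson}: if $\fg$ is a Lie algebra over a
field, with a totally ordered basis, then the ordered monomials of length at most $n$ form a basis of
$U_{Lie,n}(\fg)$. In particular, $\fg\subset U_{Lie}(\fg)$. Here is a well-known consequence.

\begin{lemma}\label{lma:classical}
  Let $\fg$ be a Lie algebra over a field $K$, let $\fh$ be a Lie subalgebra, and give
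  $Q:=U_{Lie}(\fg)/\fh U_{Lie}(\fg)$ the quotient filtration. The natural map $\Sym_K(\fg/\fh)\to\Gr(Q)$ is bijective.
\end{lemma}
\begin{proof}
Choose an ordered basis of $\fg$ which begins with a basis of $\fh$. Then $U_{Lie}(\fg)=\bigoplus_yU_{Lie}(\fh)y$,
where $y$ runs through the ordered monomials in the remaining basis vectors. So
$\fh U_{Lie}(\fg)=\bigoplus_y\fh U_{Lie}(\fh)y$, and the monomials $y$ of length at most $n$ form a basis of $Q_n$.
\end{proof}

The next proposition takes the place of Rinehart's theorem. It requires no hypothesis on $\cA$ or on the Poisson ideal
$I$.

\begin{prop}\label{prp:fiber}
  Let $\cB\to K$ be an algebra morphism to a field. If $s\in S$ satisfies $\sigma(s)=0$, then $1\otimes s=0$ in
  $K\otimes_\cB S$.
\end{prop}
\begin{proof}
Let $\fg:=K\otimes\cA$ be the Lie algebra over $K$ obtained from $\cA$ by extension of scalars. Then
\begin{equation*}
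  K\otimes_\cB M=K\otimes U_{Lie}(\cA)=U_{Lie}(\fg)\;.
\end{equation*}
By (\ref{eq:r}), the $\cB$-linear operator $r(a,c)$ induces on $U_{Lie}(\fg)$ the left multiplication by
\begin{equation*}
  \rho(a,c):=1\otimes ac-a\otimes c-c\otimes a\in\fg\;.
\end{equation*}
Let $\fh$ be the $K$-span of the elements $\rho(a,c)$. By the definition of K\"ahler differentials,
$\fg/\fh=K\otimes_\cA\Omega(\cA)$, the class of $1\otimes a$ being $1\otimes\diff a$.

We claim that $\fh$ is a Lie subalgebra of $\fg$. Since $r':=r(a',c')$ commutes with $\cA$, we have
\begin{equation*}
  [r(a,c),r']=[\p_{ac},r']-a[\p_c,r']-c[\p_a,r']\;.
\end{equation*}
By (\ref{eq:comm}), this is an $\cA$-linear combination of operators $r(\cdot\,,\cdot)$. Applying the induced
operators to $1\in U_{Lie}(\fg)$, we find $[\rho(a,c),\rho(a',c')]\in\fh$, as claimed.

The map $M\to K\otimes_\cB M$ sends $N$ into $\fh U_{Lie}(\fg)$. So it induces a map $W\to Q$, with $Q$ as in Lemma
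\ref{lma:classical}. By (\ref{eq:gen}), this map is filtered and the composition
\begin{equation*}
  S\stackrel{\sigma}\longrightarrow\Gr(W)\longrightarrow\Gr(Q)\simeq\Sym_K(\fg/\fh)=K\otimes_\cB S
\end{equation*}
is $s\mapsto1\otimes s$. The proposition follows.
\end{proof}

\subsection{The PBW theorem for Poisson hypersurfaces}\label{par:proof}

We now assume that $\Omega(\cA)$ is projective, that $I=(f)$ and that $\cB$ is an integral domain. We put
$\omega:=1\otimes\diff f\in S^1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\Gr(W)=S$, and then that $W/\p_fW$ is a Poisson $\cB$-module whose graded module is $S/\omega S$.

\underline{Step 1:} \emph{The graded module of $W$.} Let $K$ be the fraction field of $\cB$. Since $\Omega(\cA)$ is a
direct summand of a free $\cA$-module, $S$ is a direct summand of a free $\cB$-module. So $S$ embeds in
$K\otimes_\cB S$, which is a polynomial algebra over $K$. Hence $S$ is an integral domain and, by Proposition
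\ref{prp:fiber}, $\sigma:S\to\Gr(W)$ is bijective.

\underline{Step 2:} \emph{A Poisson module over $\cB$.} On $W$, the operator $\p_f$ commutes with $\cA$, because
$\pb{f,\cA}\subset I$ and $IW=0$. Therefore $\p_{af}=a\p_f=\p_fa$ on $W$, so that $\p_iW\subset\p_fW$ for all
$i\in I$. As $[\p_a,\p_f]=\p_{\pb{a,f}}$ with $\pb{a,f}\in I$, it follows that $\p_fW$ is a Poisson submodule of $W$.
Both $i$ and $\p_i$ act as zero on
\begin{equation*}
  E:=W/\p_fW
\end{equation*}
for all $i\in I$. So $E$ is a Poisson $\cB$-module. It is generated by the class of $e$, and $E_n$ is the image of
$W_n$.

\underline{Step 3:} \emph{The graded module of $E$.} For all $n\geqslant0$ we have
\begin{equation}\label{eq:strict}
  W_n\cap\p_fW=\p_fW_{n-1}\;.
\end{equation}
Indeed, if $\omega\neq0$, then multiplication by $\omega$ is injective on $S\simeq\Gr(W)$, so $\p_f$ raises the
filtered degree of every non-zero element of $W$ by exactly one. If $\omega=0$, then $\p_f=0$ on $W$, because
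$a\mapsto\p_a$ is a derivation of $\cA$ with values in the $\cB$-module $\End_R(W)$, and so factors through
$\cB\otimes_\cA\Omega(\cA)=S^1$. From (\ref{eq:strict}) we get $\Gr^n(E)=W_n/(W_{n-1}+\p_fW_{n-1})$. In other words,
the map $S\to\Gr(E)$ induced by $\sigma$ has kernel $\omega S$.

To conclude, consider the natural surjection $\pi:S\to\Sym_\cB(\Omega(\cB))$, which sends $\omega$ to $0$. By
(\ref{eq:sigma}), applied to the Poisson $\cB$-module $E$, the above map $S\to\Gr(E)$ is $\sigma_E\circ\pi$. If
$\pi(s)$ lies in the kernel of $\PBW_\cB$, then $\sigma_E(\pi(s))=0$, so $s\in\omega S$ and $\pi(s)=0$. Thus the
surjective map $\PBW_\cB$ is injective.
\end{proof}

\subsection{Examples and consequences}

Proposition \ref{prp:fiber} also gives information when the hypotheses of Theorem \ref{thm:main} are not satisfied.

\begin{cor}
  For any Poisson algebra $\cA$, the kernel of $\PBW_\cA$ consists of nilpotent elements. In particular, $\cA$
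  satisfies the PBW theorem whenever $\Sym_\cA(\Omega(\cA))$ is reduced.
\end{cor}
\begin{proof}
Take $I=0$, so that $S=\Sym_\cA(\Omega(\cA))$, and let $s$ be in the kernel of $\PBW_\cA$. Then $\sigma(s)=0$. Every
morphism from $S$ to a field $K$ factors through $K\otimes_\cA S$, hence vanishes on $s$ by Proposition
\ref{prp:fiber}. So $s$ belongs to every prime ideal of $S$.
\end{proof}

\begin{example}
Let $\cA=\bbC[X_1,\dots,X_n]$, with any Poisson bracket, and let $f=f_1\cdots f_k$ be a product of pairwise
non-proportional irreducible polynomials which generates a Poisson ideal. Then $\cB=\cA/(f)$ satisfies the PBW theorem.
To see this, let $K_j$ be the fraction field of $\cA/(f_j)$. The algebra $S=\cB[\diff X_1,\dots,\diff X_n]$ embeds in
the product of the polynomial algebras $K_j\otimes_\cB S$, so $\sigma$ is bijective by Proposition \ref{prp:fiber}.
The image of $\omega$ in the $j$-th factor is $(f/f_j)\,\diff f_j\neq0$, so $\omega$ is not a zero divisor. Steps 2 and
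3 now apply without change. The case $f=X_1X_2X_3$, for Nambu-Poisson brackets, is \cite[Example 3.9]{LOV}.
\end{example}

We end with a Poisson algebra over a field which does not satisfy the PBW theorem. It is derived from the examples of
Lie algebras over rings which do not embed in their enveloping algebra, due to Shirshov \cite{shirshov}, Cartier
\cite{cartier} and Cohn \cite{cohn}. We take Cohn's relation and adjoin square roots of its coefficients, so that
their differentials vanish.

\begin{example}\label{exa:counter}
Let $C:=\bbF_2[s_1,s_2,s_3]/(s_1^4,s_2^4,s_3^4)$ and $t_i:=s_i^2$. Let $V$ be the quotient of the free module $C^3$,
with basis $y_1,y_2,y_3$, by the element $v:=t_1y_1+t_2y_2+t_3y_3$. We make $\fn:=V\oplus\Lambda_C^2V$ into a Lie
algebra over $C$ by setting $[y,y']:=y\wedge y'$ for $y,y'\in V$, with $\Lambda_C^2V$ central. Let $\cA:=\Sym_C(\fn)$
with its Lie-Poisson bracket, viewed as a Poisson algebra over $R=\bbF_2$, and let
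\begin{equation*}
  w:=\sum_{i<j}t_it_j\,y_i\wedge y_j\in\fn\subset\cA\;.
\end{equation*}
In $U(\cA)$, the elements $t_i$ are central, $t_i^2=0$ and $\beta(t_i)=2s_i\beta(s_i)=0$. Hence
\begin{equation*}
  0=\beta(v)^2=\Big(\sum_it_i\beta(y_i)\Big)^2=\sum_{i<j}t_it_j\,[\beta(y_i),\beta(y_j)]=\beta(w)\;,
\end{equation*}
so that $\PBW_\cA(\diff w)=0$.

However, $\diff w\neq0$. Consider the $\bbF_2$-linear form on $\Lambda_C^2C^3$ which adds up the coefficients of the
three monomials $t_it_j\,y_i\wedge y_j$, $i<j$. For a monomial $m$ of $C$, its value on $m\,v\wedge y_k$ is $1+1=0$ if
$m=t_k$, and is $0$ otherwise. So it descends to $\Lambda_C^2V$, where it takes the value $1$ on $w$. Thus $w\neq0$.
Finally, view $\fn$ as an $\cA$-module through the augmentation $\cA\to C$. The projection $\cA\to\fn$ onto the
component of degree one is then a derivation which does not vanish on $w$, so $\diff w\neq0$ in $\Omega(\cA)$.
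\end{example}

\end{document}
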